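\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Spectral Gaps and $C^*$-Extreme Maps]{On Spectral Gaps and
$C^*$-Extreme Maps of a Commutative $C^*$-Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\mathcal{K}^+$ denote the algebra of compact perturbations of
scalar operators on a Hilbert space. M.~C.~Gregg proved that a unital
positive map $\phi:C(X)\to\mathcal{K}^+$ is $C^*$-extreme exactly when
it is a $*$-homomorphism. We give a short proof, based on the
observation that if a $C^*$-extreme map sends a real function to an
invertible operator, then it does the same to the sign of that
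function. The only property of $\mathcal{K}^+$ which enters is that the
spectrum of a self-adjoint element contains no interval, so the theorem
holds under this weaker hypothesis. We also give short proofs of
Gregg's spectral condition and of her description of the $C^*$-extreme
maps into $\mathcal{K}^+$.
\end{abstract}

\maketitle

The theory of $C^*$-convexity, in which the coefficients of a convex
combination are operators, began with Loebl and Paulsen \cite{LP} and
Hopenwasser, Moore, and Paulsen \cite{HMP}. Farenick and Morenz
\cite{FM} carried it over to unital completely positive maps, and found
that the $C^*$-extreme maps from $C(X)$ to the matrix algebra $M_n$ are
the unital $*$-homomorphisms. In \cite{Gregg}, Gregg obtained a
spectral condition which the operator-valued measure of every
$C^*$-extreme map on $C(X)$ must satisfy, and used it to replace $M_n$
by $\mathcal{K}^+$, the algebra of operators $K+\alpha I$ with $K$
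compact and $\alpha\in\mathbb{C}$. Later, Banerjee, Bhat, and Kumar
\cite{BBK} proved that $C^*$-extreme maps are multiplicative when $X$
is countable, and Giannakis, Montgomery, and Russell \cite{GMR} proved
the analogous result for $C^*$-convexity over a finite von Neumann
algebra.

Our purpose is to give a simpler proof of Gregg's theorem on
$\mathcal{K}^+$; this is Theorem~\ref{main} below, which is stated
under a weaker hypothesis. We use $C^*$-extremality only once, to
derive the known identity of Lemma~\ref{weight}. One choice of the
weight in that identity gives the spectral condition
(Theorem~\ref{spec}). A second choice shows that each gap in the
spectrum of $\phi(f)$ produces a projection, and multiplicativity
follows on approximating $f$ by step functions. This second step is the
new part of the argument; its model is a familiar reduction for
Toeplitz operators, recalled in Example~\ref{toeplitz}. We finish with
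the structure of the maps into $\mathcal{K}^+$.

In what follows, $X$ is any compact Hausdorff space and $\mathcal{H}$
is any nonzero complex Hilbert space, separable or not. We write
$S_\mathcal{H}(C(X))$ for the set of unital positive linear maps from
$C(X)$ to $\mathcal{B(H)}$.

\begin{definition}
A map $\phi\in S_\mathcal{H}(C(X))$ is \emph{$C^*$-extreme} if it has
the following property. Whenever
$$\phi(f)=\sum_{j=1}^n t_j^*\psi_j(f)t_j \qquad (f\in C(X)),$$
with $\psi_j\in S_\mathcal{H}(C(X))$ and with invertible
$t_j\in\mathcal{B(H)}$ satisfying $\sum_j t_j^*t_j=I$, there are
unitaries $u_j\in\mathcal{B(H)}$ such that
$\psi_j=u_j^*\phi(\cdot)u_j$. A sum of this kind is called a
\emph{proper $C^*$-convex combination}.
\end{definition}

We first recall the measure attached to a map
$\phi\in S_\mathcal{H}(C(X))$; see \cite[Chapter 4]{Paulsen}. For each
$x\in\mathcal{H}$, the Riesz representation theorem provides a unique
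finite positive regular Borel measure $\mu_x$ with
$$\langle\phi(g)x,x\rangle=\int_X g\,d\mu_x \qquad (g\in C(X)).$$
The same formula extends $\phi$ to a bounded positive linear map, still
called $\phi$, on the algebra $\mathfrak{F}(X)$ of bounded Borel
functions with the supremum norm. The \emph{operator-valued measure} of
$\phi$ is $\mu_\phi(F)=\phi(\chi_F)$. If $\phi$ is a $*$-homomorphism
on $C(X)$, then every $\mu_\phi(F)$ is a projection, by the Spectral
Theorem. Two elementary facts will be needed.

\textbf{(1)} If $0\le h\in\mathfrak{F}(X)$ and $t\in\mathcal{B(H)}$,
then $g\mapsto\langle t^*\phi(hg)tx,x\rangle$ is integration against
the regular measure $h\,d\mu_{tx}$. Regular measures are determined by
their integrals of continuous functions. Hence an identity between
finite sums of expressions $t^*\phi(hg)t$, in which $t$, $\phi$, and
$h$ may vary from term to term, holds for all $g\in\mathfrak{F}(X)$ as
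soon as it holds for all $g\in C(X)$.

\textbf{(2)} If $P$ is a projection, $0\le A\le P$, and
$0\le B\le I-P$, then
$$(A+B)P=A=P(A+B).$$
Indeed, $A$ vanishes on the kernel of $P$ and $B$ vanishes on its
range, which gives the first equality; the second is its adjoint. In
particular, if $P=\mu_\phi(F)$ is a projection, we may take
$A=\phi(\chi_Fk)$ and $B=\phi((1-\chi_F)k)$ for $0\le k\le1$, and
conclude by linearity that
\begin{equation}\label{proj}
\phi(\chi_Fk)=\mu_\phi(F)\phi(k)=\phi(k)\mu_\phi(F)
\qquad (k\in C(X)).\tag{$*$}
\end{equation}
This order argument is the one used for commutation in
\cite[Theorem 5]{Gregg}; for the product formula, see also
\cite[Section 2]{BBK}.

The following lemma is a special case of a criterion of Zhou
\cite[Theorem 3.1.5]{Zhou}, in the form given in
\cite[Section 2]{BK}. The decomposition in its proof occurs for
particular weights in \cite{Gregg}, and the case of continuous $h$ is
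the starting point of the main proof in \cite{GMR}.

\begin{lemma}\label{weight}
Let $\phi\in S_\mathcal{H}(C(X))$ be $C^*$-extreme, and let
$h\in\mathfrak{F}(X)$ be real with $\inf h>0$. Then there is an
invertible $z\in\mathcal{B(H)}$ such that
$$\phi(hg)=z^*\phi(g)z \qquad (g\in\mathfrak{F}(X)).$$
\end{lemma}

\begin{proof}
After scaling, we may assume that $\sup h<1$. Put $h_1=h$ and
$h_2=1-h$. The operators $t_j=\phi(h_j)^{1/2}$ are invertible, and the
maps $\psi_j(f)=t_j^{-1}\phi(h_jf)t_j^{-1}$ belong to
$S_\mathcal{H}(C(X))$. Thus $\phi=t_1\psi_1t_1+t_2\psi_2t_2$ is a
proper $C^*$-convex combination, and $\psi_1=u^*\phi(\cdot)u$ for some
unitary $u$. With $z=ut_1$, the required identity holds on $C(X)$, and
hence on $\mathfrak{F}(X)$ by \textbf{(1)}.
\end{proof}

A weight with two values yields Gregg's spectral condition.

\begin{theorem}[{\cite[Theorem 5]{Gregg}}]\label{spec}
Let $\phi\in S_\mathcal{H}(C(X))$ be $C^*$-extreme and let
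$F\subseteq X$ be a Borel set. Then $\mu_\phi(F)$ is either a
projection commuting with $\phi(C(X))$ or an operator with spectrum
$[0,1]$. If one point of $(0,1)$ is an eigenvalue of $\mu_\phi(F)$,
then every point of $(0,1)$ is.
\end{theorem}

\begin{proof}
For $a,b\in(0,1)$, the function $h=(\chi_F-b)/(\chi_F-a)$ takes only
the positive values $(1-b)/(1-a)$ and $b/a$. By Lemma~\ref{weight},
$$\mu_\phi(F)-bI=z^*\bigl(\mu_\phi(F)-aI\bigr)z$$
with $z$ invertible. So the spectrum of $\mu_\phi(F)$ contains all of
$(0,1)$ or none of it, and the same is true of the point spectrum.
Since $0\le\mu_\phi(F)\le I$, the spectrum is either $[0,1]$ or a
subset of $\{0,1\}$. In the latter case $\mu_\phi(F)$ is a projection,
and it commutes with $\phi(C(X))$ by \eqref{proj}.
\end{proof}

The standard example of the second alternative suggests how to
continue.

\begin{example}\label{toeplitz}
The map sending $f\in C(\mathbb{T})$ to the Toeplitz operator $T_f$ on
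the Hardy space $H^2$ is $C^*$-extreme but not multiplicative
\cite[Example 2]{FM}. For real $f$ the spectrum of $T_f$ has no gaps:
it is the interval $[\min f,\max f]$, by a theorem of Hartman and
Wintner \cite{HW}. Here Lemma~\ref{weight} is the factorization
$T_{hg}=T_w^*T_gT_w$, where $w$ is an outer function with $|w|^2=h$.
In the invertibility theory of Widom and Devinatz, outer factorization
serves to replace a symbol $g$ by $g/|g|$; see
\cite[Chapter 7]{Douglas}.
\end{example}

We now make the same replacement for an arbitrary $C^*$-extreme map.
The spectrum of an element of $\mathcal{K}^+$ is countable, so the next
theorem contains \cite[Theorem 10]{Gregg}, and with it the matrix case
\cite[Proposition 2.2]{FM}.

\begin{theorem}\label{main}
Let $\phi\in S_\mathcal{H}(C(X))$ take its values in $\mathcal{K}^+$
or, more generally, suppose that $\mathbb{R}\setminus\sigma(\phi(f))$
is dense in $\mathbb{R}$ for each real $f\in C(X)$. Then $\phi$ is
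$C^*$-extreme exactly when it is a $*$-homomorphism.
\end{theorem}

\begin{proof}
Suppose that $\phi$ is $C^*$-extreme, and fix a real $f\in C(X)$. Given
$\lambda\in\mathbb{R}\setminus\sigma(\phi(f))$, let
$F_\lambda=\{s\in X:f(s)\ge\lambda\}$, and let
$v=2\chi_{F_\lambda}-1$ be the sign of $f-\lambda$. Then
$$\phi\bigl((|f-\lambda|+\varepsilon)\,v\bigr)
=\bigl(\phi(f)-\lambda I\bigr)+\varepsilon\phi(v),$$
and the right side is invertible for small $\varepsilon>0$.
Lemma~\ref{weight}, with $h=|f-\lambda|+\varepsilon$, shows that
$\phi(v)=2\mu_\phi(F_\lambda)-I$ is invertible. Thus
$\frac12\notin\sigma(\mu_\phi(F_\lambda))$, and $\mu_\phi(F_\lambda)$
is a projection by Theorem~\ref{spec}.

Given $\delta>0$, choose real numbers $\lambda_0<\dots<\lambda_n$
outside $\sigma(\phi(f))$ with $\lambda_0\le f<\lambda_n$ and
$\lambda_j-\lambda_{j-1}<\delta$ for each $j$. The step function
$$f_\delta=\lambda_0+\sum_{j=1}^n(\lambda_j-\lambda_{j-1})
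\chi_{F_{\lambda_j}}$$
satisfies $\|f-f_\delta\|\le\delta$, and \eqref{proj} gives
$\phi(f_\delta k)=\phi(f_\delta)\phi(k)$ for all $k\in C(X)$. Letting
$\delta\to0$, we obtain $\phi(fk)=\phi(f)\phi(k)$. The real functions
span $C(X)$, so the positive map $\phi$ is a $*$-homomorphism.

The converse is due to Farenick and Morenz
\cite[Proposition 1.2]{FM}; we include a proof for completeness. Let
$\phi$ be a $*$-homomorphism, written as a proper $C^*$-convex
combination $\sum_jt_j^*\psi_jt_j$. By \textbf{(1)}, this equality
persists on $\mathfrak{F}(X)$. Fix $j$ and a Borel set $F$, and apply
\textbf{(2)} to
$$P=\phi(\chi_F),\qquad A=t_j^*\psi_j(\chi_F)t_j,\qquad
B=t_j^*\psi_j(1-\chi_F)t_j.$$
As $A+B=|t_j|^2$, we find that $P$ commutes with $|t_j|$ and that
$A=|t_j|P|t_j|$. Hence $\psi_j(\chi_F)=u_j^*\phi(\chi_F)u_j$, where
$u_j=|t_j|t_j^{-1}$ is a unitary independent of $F$. Since simple
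functions are dense in $\mathfrak{F}(X)$, it follows that
$\psi_j=u_j^*\phi(\cdot)u_j$.
\end{proof}

\begin{remark}
In \cite{Gregg}, the spectral condition is proved by moving an endpoint
of a spectral gap with a linear fractional map, in separate cases. A
second $C^*$-convex decomposition and a computation of essential
spectra then show that $\phi$ is multiplicative modulo the compact
operators, and an argument with nets of finite rank projections
completes the proof. None of these steps is needed above.

The theorem of \cite{GMR} does not cover $\mathcal{K}^+$ in infinite
dimensions. Its proof combines the identity of Lemma~\ref{weight} with
the Kadison--Schwarz inequality, a faithful trace, and Choi's theorem
on multiplicative domains. One could adapt it to $\mathcal{K}^+$ by
using, in place of the trace, Putnam's theorem \cite{Putnam} that
unitarily equivalent self-adjoint operators $A\le B$ in $\mathcal{K}^+$
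are equal. Our proof replaces the inequality and both of these theorems
by the fact that the invertible operators form an open set, together
with \textbf{(2)}.
\end{remark}

It remains to describe the $C^*$-extreme maps into $\mathcal{K}^+$.
The description is that of \cite[Remark 11]{Gregg} and the discussion
following it, stated here for arbitrary $\mathcal{H}$. Sums are taken
in the strong operator topology.

\begin{corollary}\label{structure}
The $C^*$-extreme maps in $S_\mathcal{H}(C(X))$ with values in
$\mathcal{K}^+$ are precisely the maps
$$\phi(f)=\sum_{s\in X}f(s)P_s,$$
where the $P_s$ are mutually orthogonal projections with sum $I$, and
there is a point $s_0\in X$ such that $\sum_{s\in E}P_s$ has finite
rank for every closed set $E\subseteq X\setminus\{s_0\}$.
\end{corollary}

\begin{proof}
Let $\phi:C(X)\to\mathcal{K}^+$ be $C^*$-extreme, and hence a
$*$-homomorphism. If $\mathcal{H}$ is infinite dimensional, the scalar
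part of $\phi(f)$ defines a character of $C(X)$, which is evaluation at
some point $s_0$; otherwise choose $s_0$ arbitrarily. The operators
$\phi(f)-f(s_0)I$ are compact, normal, and mutually commuting, so
$\mathcal{H}$ has an orthonormal basis of joint eigenvectors. On each
such vector $\phi$ acts by a character. Therefore the projections $P_s$
onto the mutually orthogonal subspaces
$$\{x\in\mathcal{H}:\phi(f)x=f(s)x\text{ for all }f\in C(X)\}$$
have sum $I$, and $\phi(f)=\sum_sf(s)P_s$. If $E$ is closed and
$s_0\notin E$, choose $f\in C(X)$ with $f(s_0)=0$ and $f=1$ on $E$. The
compact operator $\phi(f)$ is the identity on the range of
$\sum_{s\in E}P_s$, so this range is finite dimensional.

Conversely, a map of the stated form is a unital $*$-homomorphism. For
$\varepsilon>0$, the operator $\phi(f)-f(s_0)I$ is within $\varepsilon$
of the finite rank operator $\sum_{s\in E}(f(s)-f(s_0))P_s$, where
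$E=\{s:|f(s)-f(s_0)|\ge\varepsilon\}$. So $\phi$ takes its values in
$\mathcal{K}^+$, and it is $C^*$-extreme by Theorem~\ref{main}.
\end{proof}

In this description $P_s=\mu_\phi(\{s\})$, and $P_s$ has finite rank
for $s\ne s_0$. The support of $\mu_\phi$ is the closure of
$\{s:P_s\neq0\}$. It can accumulate only at $s_0$, and it is countable
when $\mathcal{H}$ is separable.

\end{document}
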